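\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,enumerate,mathrsfs}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}_{\Omega}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of Serrin's theorem in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain. We give a short and elementary proof of the known fact that the system
$$u\in W^{1,2}(\R^n),\quad u=0\ \text{ a.e. in }\R^n\setminus\Omega,\quad \Delta u=\cc\,\mathscr H^{n-1}|_{\partial^*\Omega}-\one\,dx$$
has a solution, for some constant $\cc$, exactly when $\Omega$ is a ball. The proof consists of one kernel estimate and one test function. It needs no singular integral theory, Green function, blow-up or free boundary regularity. We also give a short proof of the anisotropic theorem of Dong and Zhang, under weaker hypotheses than theirs.
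\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with outer unit normal $\nu$. Serrin \cite{S1971} and Weinberger \cite{W1971} showed that, among $C^2$ domains, only balls carry a solution of
\begin{equation}\label{classical}
-\Delta u=1\ \text{ in }\Omega,\qquad u=0\ \text{ and }\ \partial_\nu u=-\cc\ \text{ on }\partial\Omega
\end{equation}
with $\cc$ constant. This note gives a short proof of the same statement for Lipschitz domains.

\subsection{Serrin's theorem in Lipschitz domains}
Vogel \cite{V1992} treated $C^1$ domains, assuming that $u\to0$ and $|Du|\to\cc$ uniformly at the boundary, and Prajapat \cite{P1998} allowed a corner or a cusp. Huang, Li and Li \cite[Question 7.1]{HLL2024} then asked about Lipschitz domains. There \eqref{classical} is read as
\begin{equation}\label{weak}
u\in W^{1,2}_0(\Omega),\qquad \int_\Omega Du\cdot D\varphi\,dx=\int_\Omega\varphi\,dx-\cc\int_{\partial\Omega}\varphi\,d\sigma\quad\forall\,\varphi\in C^1(\R^n),
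\end{equation}
where $\sigma=\mathscr H^{n-1}|_{\partial\Omega}$. This is equivalent to the system in the abstract. Indeed, for a Lipschitz domain the reduced boundary $\partial^*\Omega$ has full measure in $\partial\Omega$, and $W^{1,2}_0(\Omega)$ consists of the functions in $W^{1,2}(\R^n)$ that vanish a.e.\ outside $\Omega$.

We know of three proofs that \eqref{weak} forces $\Omega$ to be a ball. The first is due to Figalli and Zhang \cite{FZ2025}, and covers bounded indecomposable sets of finite perimeter with an upper density bound. They blow up both $u$ and the Green function at the reduced boundary, and show that harmonic measure has a bounded density. From this they derive a Pohozaev identity and the sharp bound $|Du|\le\cc$, the two inputs of Weinberger's argument. Dong and Zhang \cite{DZ2025} reach the same two inputs through nontangential limits. They use the $L^{2+\delta}$ theory of the regularity problem \cite{V1984,KP1993} and the Green functions of the sets $\{u>\epsilon\}$. Domingo-Pasarin and Ros-Oton \cite{DR2026} prove by free boundary methods that $\partial\Omega$ is smooth, so that the classical theorem applies.

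The statement we prove is the main theorem of \cite{DZ2025}.

\begin{thm}\label{main thm}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain. Then \eqref{weak} has a solution for some $\cc\in\R$ if and only if $\Omega$ is a ball $B_r(x_0)$. In that case $\cc=r/n$ and
\begin{equation}\label{solution}
u(x)=\frac{r^2-|x-x_0|^2}{2n}\quad\text{in }\Omega.
\end{equation}
\end{thm}

The idea is to test \eqref{weak} with the single function
$$Q=Du\cdot\Big(Du+\frac xn\Big).$$
It has mean zero both on $\Omega$ and on $\partial\Omega$, and $\Delta Q=2|D^2u+\frac1n\mathrm{Id}|^2$. So formally $\int_\Omega u\,\Delta Q\,dx=0$, and $u$ is quadratic. Neither a separate Pohozaev identity nor the bound $|Du|\le\cc$ enters.

To justify this we only need $Du$ to be bounded and to tend to $-\cc\nu$ at almost every boundary point. Both facts follow by comparing $Du$ at two nearby points on opposite sides of $\partial\Omega$. The outer value is zero, and the difference is dominated by a Poisson-type kernel.

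\subsection{The anisotropic problem}
Let $K$ be a convex body with the origin in its interior, whose boundary is $C^2$ with positive principal curvatures. Set
$$H(\xi)=\sup_{y\in K}\xi\cdot y,\qquad H_*(x)=\sup_{H(\xi)=1}x\cdot\xi,\qquad V=\tfrac12H^2,$$
so that $K=\{H_*\le1\}$. The counterpart of \eqref{weak} is
\begin{equation}\label{weak wulff}
u\in W^{1,2}_0(\Omega),\qquad \int_\Omega DV(Du)\cdot D\varphi\,dx=\int_\Omega\varphi\,dx-\cc\int_{\partial\Omega}\varphi\,H(-\nu)\,d\sigma
\end{equation}
for all $\varphi\in C^1(\R^n)$. Its classical solutions were classified in \cite{CS2009,WX2011}. A computation similar to the one above gives the following.

\begin{thm}\label{main thm 2}
Let $\Omega$ be a bounded Lipschitz domain and let $u$ solve \eqref{weak wulff}. Suppose that $D^2u\in L^2(\Omega\cap U)$ for some neighborhood $U$ of $\partial\Omega$. Then, for some $x_0\in\R^n$ and $r>0$, the domain $\Omega$ is the interior of $x_0-rK$ and
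$$u(x)=\frac{r^2-H_*^2(x_0-x)}{2n}\quad\text{in }\Omega.$$
\end{thm}

\begin{rem}
The following comments record the sources of the ideas and the scope of the results.
\begin{enumerate}
\item One has $Q=P+\frac1n(x\cdot Du-2u)$. Here $P=|Du|^2+\frac2nu$ is Weinberger's function, and $x\cdot Du-2u$ is the harmonic function used by Payne and Schaefer \cite{PS1989}. In smooth domains, the formal computation above is a form of the identity of Magnanini and Poggesi \cite[Theorem 2.1]{MP2020}, who combined these two ingredients. Our contribution is an elementary way to carry it out in Lipschitz domains.

\item The conclusion of Lemma~\ref{jump} below is not new. The boundedness of $Du$ is in \cite[Lemma 2.1]{FZ2025}, and boundary limits of $Du$ are the basis of \cite{DZ2025}. The limit is also a case of the jump relation for single layer potentials \cite{V1984,T2018}. We use none of these results. Our proof adapts the classical treatment of the jump of a Cauchy integral, going back to Plemelj and Privalov: subtract a constant from the density and compare the two sides. Complex analysis is applied to the planar problem in \cite{Z2026}.

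\item We use exterior cones, so we do not recover the finite perimeter theorem of \cite{FZ2025}. Some hypothesis on the boundary is necessary, since Zhang \cite{Z2026} has constructed solutions on sets of finite perimeter that are not balls.

\item Theorem~\ref{main thm 2} contains \cite[Theorem 1.2]{DZ2025}. That result assumes $K\in C^3$, a small Lipschitz constant, and $D^2u\in L^n$ and $|Du|\ge c_0>0$ near $\partial\Omega$. It is stated there without the reflection of $K$, which matters only when $K$ is not symmetric. For $K\in C^{2,\gamma}$, Figalli and Zhang \cite{FZ2026} need no assumption on $D^2u$; we do not reprove their theorem.
\end{enumerate}
\end{rem}

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{main thm}. Section~\ref{sec:aniso} and the Appendix are needed only for Theorem~\ref{main thm 2}.

\section{Proof of Theorem~\ref{main thm}}\label{sec:main}

We first list what is used about a bounded Lipschitz domain. The divergence theorem holds, that is, $D\one=-\nu\sigma$. There is $A>0$ such that
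\begin{equation}\label{density}
\sigma(B_\rho(x))\le A\rho^{n-1}\qquad\text{for all }x\in\partial\Omega,\ \rho>0.
\end{equation}
Cover $\partial\Omega$ by small open sets $U_1,\dots,U_J$ such that, near $\overline{U_j}$, the domain is the region above a Lipschitz graph with upward unit vector $v_j$. Then there are $\theta,t_0>0$ such that, for $0<t<t_0$,
\begin{align}
&x+tv_j\in\Omega&&\text{if }x\in\overline\Omega\cap U_j,\label{inward}\\
&x-tv_j\notin\overline\Omega\quad\text{and}\quad\dist(x\pm tv_j,\partial\Omega)\ge\theta t&&\text{if }x\in\partial\Omega\cap U_j.\label{cone}
\end{align}
Every point of $\Omega$ close enough to $\partial\Omega$ has the form $x+tv_j$ for some $j$, with $x\in\partial\Omega\cap U_j$ and $0<t<t_0$. The letter $C$ denotes constants that depend only on $\Omega$.

Let $u$ solve \eqref{weak}, and extend it by zero. Then $\Delta u=\cc\sigma-\one$ in the sense of distributions on $\R^n$. In particular $u$ is smooth in $\Omega$, with $\Delta u=-1$ there. Taking $\varphi=1$ in \eqref{weak} gives
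\begin{equation}\label{c}
\cc\,\sigma(\partial\Omega)=|\Omega|.
\end{equation}
Testing $-\Delta u=1$ with the negative part of $u$ shows that $u\ge0$. Since $\Delta u<0$ excludes an interior minimum, $u>0$ in $\Omega$.

\begin{lem}\label{jump}
The gradient $Du$ is bounded in $\Omega$. Moreover, for $1\le j\le J$,
$$\lim_{t\to0^+}Du(x+tv_j)=-\cc\,\nu(x)\qquad\text{for $\sigma$-a.e. }x\in\partial\Omega\cap U_j.$$
\end{lem}

\begin{proof}
Fix a vector $a\in\R^n$ with $|a|\le\cc$. Put $F=Du+a\one$ on $\R^n$ and $b=\cc\nu-a$ on $\partial\Omega$. From $\Delta u=\cc\sigma-\one$ and $D\one=-\nu\sigma$ we get
$$\Div F=(b\cdot\nu)\,\sigma-\one,\qquad \partial_kF_i-\partial_iF_k=(b_i\nu_k-b_k\nu_i)\,\sigma.$$
Let $G$ be the fundamental solution, $\Delta G=\delta_0$. Since $F$ has compact support, $F=G*\Delta F$. Inserting $\Delta F_i=\partial_i\Div F+\sum_k\partial_k(\partial_kF_i-\partial_iF_k)$, we obtain
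\begin{equation}\label{cauchy}
F(z)=\int_{\partial\Omega}M(y)\,DG(z-y)\,d\sigma(y)-N(z)\qquad\text{for }z\notin\partial\Omega.
\end{equation}
Here the matrix $M_{ik}=(b\cdot\nu)\delta_{ik}+b_i\nu_k-b_k\nu_i$ has operator norm at most $3|b|$, and $N=DG*\one$ is bounded and continuous on $\R^n$.

Let $x\in\partial\Omega\cap U_j$, $v=v_j$ and $0<t<t_0$. For all $y\in\partial\Omega$,
\begin{equation}\label{kernel}
|DG(x+tv-y)-DG(x-tv-y)|\le\frac{Ct}{(t+|x-y|)^n}.
\end{equation}
Indeed, if $|x-y|\le2t$, each of the two terms is at most $C(\theta t)^{1-n}$ by \eqref{cone}. If $|x-y|>2t$, use the mean value theorem and $|D^2G(z)|\le C|z|^{-n}$.

By \eqref{inward} and \eqref{cone}, $F(x+tv)=Du(x+tv)+a$ and $F(x-tv)=0$. Subtracting the two instances of \eqref{cauchy} and using \eqref{kernel}, we find
\begin{equation}\label{key}
|Du(x+tv)+a|\le C\int_{\partial\Omega}\frac{t\,|\cc\nu(y)-a|}{(t+|x-y|)^n}\,d\sigma(y)+|N(x+tv)-N(x-tv)|.
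\end{equation}
Write $(t+|x-y|)^{-n}=n\int_{|x-y|}^\infty(t+\rho)^{-n-1}\,d\rho$. By Fubini's theorem and the substitution $\rho=ts$, the integral in \eqref{key} equals
\begin{equation}\label{average}
n\int_0^\infty m(ts)\,\frac{s^{n-1}}{(1+s)^{n+1}}\,ds,\qquad\text{where}\quad m(\rho)=\rho^{1-n}\int_{B_\rho(x)}|\cc\nu-a|\,d\sigma.
\end{equation}
The weight is integrable, and $m\le2\cc A$ by \eqref{density}.

Taking $a=0$, we see that $Du$ is bounded near $\partial\Omega$, hence in $\Omega$. Next let $x$ be a Lebesgue point of $\nu$ with respect to $\sigma$, as $\sigma$-a.e.\ point is, and take $a=\cc\nu(x)$. Then $m(\rho)\to0$ as $\rho\to0$, again by \eqref{density}. By dominated convergence in \eqref{average} and the continuity of $N$, the right-hand side of \eqref{key} tends to $0$ with $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main thm}]
On a ball, \eqref{solution} solves \eqref{weak} with $\cc=r/n$. Conversely, let $u$ solve \eqref{weak}, and define in $\Omega$
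$$Z=Du+\frac xn,\qquad Q=Du\cdot Z.$$
The components of $Du$ and $Z$ are harmonic, and $\Div Z=0$. Therefore
$$\Delta Q=2\sum_{i,k}\partial_{ik}u\,\partial_kZ_i=2|DZ|^2\ge0.$$
By Lemma~\ref{jump}, $Q$ is bounded, and for $\sigma$-a.e.\ $x\in\partial\Omega\cap U_j$,
$$\lim_{t\to0^+}Q(x+tv_j)=Q^*(x):=\cc^2-\frac\cc n\,x\cdot\nu(x).$$
Moreover,
\begin{equation}\label{means}
\int_\Omega Q\,dx=0\qquad\text{and}\qquad\int_{\partial\Omega}Q^*\,d\sigma=\cc^2\sigma(\partial\Omega)-\cc|\Omega|=0.
\end{equation}
The first identity holds because $u\in W^{1,2}_0(\Omega)$ and $Z\in L^2(\Omega)$ is divergence free. The second follows from the divergence theorem and \eqref{c}.

To use $Q$ as a test function, we translate it in each $U_j$. Put $U_0=\Omega$ and $v_0=0$. Choose nonnegative $\eta_j\in C_c^\infty(U_j)$ with $\sum_{j=0}^J\eta_j=1$ on $\overline\Omega$. Fix $j$ and $0<t<t_0$, and let $q=Q(\cdot+tv_j)$. By \eqref{inward}, the function $\eta_jq$, taken to be zero off the support of $\eta_j$, is smooth near $\overline\Omega$. Hence \eqref{weak} and $u\in W^{1,2}_0(\Omega)$ give
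$$\int_\Omega u\,\Delta(\eta_jq)\,dx=\cc\int_{\partial\Omega}\eta_jq\,d\sigma-\int_\Omega\eta_jq\,dx.$$
Since $\Delta(\eta_jq)=\eta_j\Delta q+2\Div(qD\eta_j)-q\Delta\eta_j$, this reads
$$\int_\Omega u\,\eta_j\,\Delta q\,dx=\cc\int_{\partial\Omega}\eta_jq\,d\sigma-\int_\Omega\eta_jq\,dx+\int_\Omega q\,(2Du\cdot D\eta_j+u\Delta\eta_j)\,dx.$$
Let $t\to0$, using Fatou's lemma on the left and dominated convergence on the right, and then sum over $j$. The last terms add up to zero, because $\sum_j\eta_j=1$. By \eqref{means} we are left with
$$2\int_\Omega u\,|DZ|^2\,dx\le\cc\int_{\partial\Omega}Q^*\,d\sigma-\int_\Omega Q\,dx=0.$$

As $u>0$ and $\Omega$ is connected, $Z$ is a constant, which we call $x_0/n$. Thus \eqref{solution} holds for some $r>0$, and $u>0$ gives $\Omega\subset B_r(x_0)$. Since $u$ has zero trace, $\partial\Omega\subset\partial B_r(x_0)$. So $\Omega$ is both open and closed in $B_r(x_0)$, and $\Omega=B_r(x_0)$. Finally $\cc=r/n$ by \eqref{c}.
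\end{proof}

\section{Preliminaries for the anisotropic problem}\label{sec:aniso}

Under our assumptions on $K$, the map $DV$ is Lipschitz and $1$-homogeneous. Away from the origin, $D^2V$ is continuous, bounded and uniformly positive definite. The inverse of $DV$ is $D(\frac12H_*^2)$, since $\frac12H_*^2$ is the Legendre transform of $V$.

Let $u$ be as in Theorem~\ref{main thm 2}. Taking $\varphi=1$ in \eqref{weak wulff} shows that $\cc>0$. Set $W=DV(Du)$. Let $\mathcal A=D^2V(Du)$ where $Du\ne0$, and $\mathcal A=\mathrm{Id}$ elsewhere. By homogeneity $W=\mathcal ADu$, so $u\in W_0^{1,2}(\Omega)$ solves the uniformly elliptic equation $\Div(\mathcal ADu)=-1$. The maximum principles for such equations \cite[Chapter 8]{GT2001} show that $u$ is bounded and positive in $\Omega$.

Since $DV$ is Lipschitz and strongly monotone, difference quotients give $u\in W^{2,2}_{\rm loc}(\Omega)$, as in \cite[\S8.3.1]{E2010}. With the hypothesis on $D^2u$, this yields $u\in W^{2,2}(\Omega)$. Hence $W\in W^{1,2}(\Omega)$ and, almost everywhere,
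\begin{equation}\label{chain}
DW=\mathcal AD^2u,\qquad Du\cdot\partial_kW=W\cdot\partial_kDu=\partial_k\big(V(Du)\big).
\end{equation}
Here we used that $DW$ and $D^2u$ both vanish a.e.\ on $\{Du=0\}$.

\begin{lem}\label{trace}
Let $\Omega$ and $u$ be as in Theorem~\ref{main thm 2}. Then $Du\in L^4(\Omega)$, and the trace of $Du$ satisfies $H(Du)=\cc$ at $\sigma$-a.e.\ point of $\partial\Omega$.
\end{lem}

\begin{proof}
The first claim is a Gagliardo--Nirenberg inequality. With $w_\ell=\min\{|Du|^2,\ell\}$,
$$\|w_\ell\|_{L^2}^2\le\int_\Omega w_\ell|Du|^2\,dx=-\int_\Omega u\Div(w_\ell Du)\,dx\le C\|u\|_{L^\infty}\|w_\ell\|_{L^2}\|D^2u\|_{L^2},$$
and we let $\ell\to\infty$.

For smooth $\varphi$, the divergence theorem and $u\in W^{1,2}_0(\Omega)$ give
$$\int_{\partial\Omega}\varphi\,(\nu_k\partial_iu-\nu_i\partial_ku)\,d\sigma=\int_\Omega(\partial_k\varphi\,\partial_iu-\partial_i\varphi\,\partial_ku)\,dx=0.$$
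So $Du=-\alpha\nu$ on $\partial\Omega$ for a scalar function $\alpha$. Integrating by parts in \eqref{weak wulff} gives $W\cdot\nu=-\cc H(-\nu)$, and in particular $Du\ne0$ on $\partial\Omega$. By Euler's identity,
$$0<H^2(Du)=W\cdot Du=\cc\,\alpha H(-\nu).$$
Thus $\alpha>0$, the right-hand side equals $\cc H(Du)$, and $H(Du)=\cc$.
\end{proof}

\appendix
\section{Proof of Theorem~\ref{main thm 2}}

\begin{proof}[Proof of Theorem~\ref{main thm 2}]
Let $Z=W+x/n$ and $\psi=V(Du)-\cc^2/2$. By Lemma~\ref{trace} and \eqref{chain},
$$Z\in L^4(\Omega),\qquad uZ\in W^{1,2}_0(\Omega),\qquad\psi\in W^{1,4/3}_0(\Omega).$$
Since $\Div W=-1$, the fields $\partial_kW\in L^2(\Omega)$ and $Z$ are divergence free. Using \eqref{chain}, we get
$$0=\sum_k\int_\Omega\partial_kW\cdot D(uZ_k)\,dx=\int_\Omega u\tr(DW\,DZ)\,dx+\int_\Omega Z\cdot D\psi\,dx,$$
and the last integral vanishes.

The matrix $DZ=\mathcal AD^2u+\frac1n\mathrm{Id}$ has zero trace and is similar to the symmetric matrix $S=\mathcal A^{1/2}D^2u\,\mathcal A^{1/2}+\frac1n\mathrm{Id}$. Hence
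$$\tr(DW\,DZ)=\tr\big((DZ)^2\big)=|S|^2.$$
As $u>0$, it follows that $S=0$, and so $DZ=0$. Thus $DV(Du)=(x_0-x)/n$ for some $x_0\in\R^n$. Inverting $DV$ and integrating gives the formula for $u$. Since $u$ is positive and has zero trace, we conclude as in Section~\ref{sec:main} that $\Omega=\{x:H_*(x_0-x)<r\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CS2009}
A. Cianchi, P. Salani, \emph{Overdetermined anisotropic elliptic problems}. Math. Ann. 345 (2009), 859--881.

\bibitem{DR2026}
J. Domingo-Pasarin, X. Ros-Oton, \emph{Regularity of Lipschitz free boundaries for weak solutions of Alt--Caffarelli type problems}. arXiv:2601.20493.

\bibitem{DZ2025}
H. Dong, Y. R.-Y. Zhang, \emph{Serrin's overdetermined theorem within Lipschitz domains}. arXiv:2509.05155.

\bibitem{E2010}
L. C. Evans, \emph{Partial differential equations}. Second edition, Amer. Math. Soc., Providence, RI, 2010.

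\bibitem{FZ2025}
A. Figalli, Y. R.-Y. Zhang, \emph{Serrin's overdetermined problem in rough domains}. J. Eur. Math. Soc. (2025), DOI 10.4171/JEMS/1726; arXiv:2407.02293.

\bibitem{FZ2026}
A. Figalli, Y. R.-Y. Zhang, \emph{An anisotropic Serrin's problem in general domains}. arXiv:2603.06119.

\bibitem{GT2001}
D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}. Springer, Berlin, 2001.

\bibitem{HLL2024}
Y. Huang, Q. Li, Q. Li, \emph{Concentration breaking on two optimization problems}. Sci. China Math. (2024); arXiv:2303.07565.

\bibitem{KP1993}
C. Kenig, J. Pipher, \emph{The Neumann problem for elliptic equations with non-smooth coefficients}. Invent. Math. 113 (1993), 447--509.

\bibitem{MP2020}
R. Magnanini, G. Poggesi, \emph{Serrin's problem and Alexandrov's soap bubble theorem: enhanced stability via integral identities}. Indiana Univ. Math. J. 69 (2020), 1181--1205.

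\bibitem{PS1989}
L. E. Payne, P. W. Schaefer, \emph{Duality theorems in some overdetermined boundary value problems}. Math. Methods Appl. Sci. 11 (1989), 805--819.

\bibitem{P1998}
J. Prajapat, \emph{Serrin's result for domains with a corner or cusp}. Duke Math. J. 91 (1998), 29--31.

\bibitem{S1971}
J. Serrin, \emph{A symmetry problem in potential theory}. Arch. Ration. Mech. Anal. 43 (1971), 304--318.

\bibitem{T2018}
X. Tolsa, \emph{Jump formulas for singular integrals and layer potentials on rectifiable sets}. arXiv:1811.07837.

\bibitem{V1984}
G. Verchota, \emph{Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains}. J. Funct. Anal. 59 (1984), 572--611.

\bibitem{V1992}
A. L. Vogel, \emph{Symmetry and regularity for general regions having a solution to certain overdetermined boundary value problems}. Atti Sem. Mat. Fis. Univ. Modena 40 (1992), 443--484.

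\bibitem{WX2011}
G. Wang, C. Xia, \emph{A characterization of the Wulff shape by an overdetermined anisotropic PDE}. Arch. Ration. Mech. Anal. 199 (2011), 99--115.

\bibitem{W1971}
H. F. Weinberger, \emph{Remark on the preceding paper of Serrin}. Arch. Ration. Mech. Anal. 43 (1971), 319--320.

\bibitem{Z2026}
Y. R.-Y. Zhang, \emph{Serrin's overdetermined theorem and weak Bernoulli laws without Alt--Caffarelli regularity}. arXiv:2605.02034.

\end{thebibliography}
\end{document}
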